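# A short proof of the Metzger–Grün theorem on the two-dimensional stochastic thin-film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metzger and Grün proved that a finite element scheme for the two-dimensional stochastic thin-film equation, with quadratic mobility and a singular potential, converges along a subsequence to a nonnegative martingale solution. We give a short, self-contained proof of their whole theorem, for the same scheme and under the same hypotheses. The main observation is that the energy estimate closes by itself, so no entropy is needed. The proof also gives exponential moments and a globally integrable pressure.

## 1. Introduction

On a rectangular two-dimensional torus $\mathbb T$, consider the Itô equation

$$
du=\operatorname{div}(u^2\nabla\pi)\,dt+\operatorname{div}(u\,dW),\qquad \pi=-\Delta u+F'(u), \tag{1}
$$

where $F(s)$ behaves like $s^{-p}$ near $0$, with $p>2$. Its energy is $\mathcal E(u)=\int\frac12|\nabla u|^2+F(u)$.

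**Known results.** Fischer and Grün [4] constructed martingale solutions in one dimension. Metzger and Grün [10, Theorem 3.5] did so in two dimensions. Their 81-page paper contains, to my knowledge, the only proof of that theorem. It has four main parts:

- an Itô expansion of powers of a combined energy–entropy functional;
- a calculus of interpolation errors;
- an exhaustion argument on the sets $\{u>\delta\}$, which identifies the flux;
- Jakubowski's theorem, followed by the identification of quadratic and cross variations.

Related work treats different problems. Gess and Gnann [5] and, in two dimensions, Sauerbrey [11] consider Stratonovich noise with $F=0$. Agresti and Sauerbrey [1] prove well-posedness with a potential, locally in time in every dimension and globally in dimension one. Grün and Klein [8] extend the one-dimensional finite element method to other mobilities. The deterministic predecessor of [10] is [7].

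**What is new.** Three observations shorten the proof.

1. *No entropy is needed.* For smooth positive $u$ and any $\eta>0$,
$$
\|\Delta u\|_{L^2}^2+\int F''(u)|\nabla u|^2=\int\nabla u\cdot\nabla\pi\le\eta\|u\nabla\pi\|_{L^2}^2+\frac1{4\eta}\int u^{-2}|\nabla u|^2 .
$$
Since $F''(s)\sim s^{-p-2}$, the last term is absorbed up to a multiple of the energy. Hence the energy dissipation controls the Itô correction. It also controls the quadratic variation of the energy. One application of Itô's formula then gives exponential moments.

2. *No localization is needed.* The same inequality bounds $1/u$ in $L^{2p}$ of space-time. With $J=u\nabla\pi$, we can therefore pass to the limit in $\nabla\pi=J/u$ on the whole cylinder.

3. *No interpolation errors enter the equation.* Written for step functions, the scheme is an exact difference equation in divergence form, and it can be tested with any smooth function.

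**What is borrowed.** The discrete mobility is due to [9, 13], and a difference form of the one-dimensional scheme appears in [6]. The quantity $\int\nabla u\cdot\nabla\pi$ is the dissipation of the Bernis–Friedman entropy [2], and the positivity argument also goes back to [2]. The comparison of neighbouring nodal values in Lemma 2 is an idea of [4, 10], reproved here. Passing to the limit in stochastic integrals through Riemann sums goes back to Skorokhod [12].

We use only textbook results: Sobolev inequalities and compact embeddings, finite-dimensional Itô calculus, the Burkholder–Davis–Gundy (BDG) inequality, Kolmogorov's criterion, and the theorems of Prokhorov and Skorokhod in Polish spaces. See [3] for the probabilistic ones.

## 2. The theorem

Fix $T>0$ and put $Q=(0,T)\times\mathbb T$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$, and $\|\cdot\|_q$ for the $L^q(\mathbb T)$ norm. The parameter $h\in(0,1)$ runs through a sequence tending to $0$. Constants $c,C>0$ are deterministic and independent of $h$.

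We enumerate the noise modes by one index: $W=\sum_k\sigma_ke_{i(k)}\beta_k$, with scalar functions $\sigma_k$ and directions $i(k)\in\{1,2\}$. The $\sigma_k$ are the functions $\lambda^\alpha_{kl}\mathfrak g_{kl}$ of [10]. *In any term carrying the index $k$, the letter $i$ means $i(k)$.*

### Hypotheses

**(S)** The mesh is uniform and rectangular, with side lengths $h_1,h_2\in[ch,Ch]$.

**(P)** $F\in C^2(0,\infty)$, $F=+\infty$ on $(-\infty,0]$, and for some $p>2$ and all $s>0$,
$$
F(s)\ge cs^{-p},\qquad |F'(s)|\le C(s^{-p-1}+1),\qquad cs^{-p-2}-C\le F''(s)\le C(s^{-p-2}+1).
$$

**(R)** The numbers $\varepsilon,\rho>0$ satisfy $\frac2p+\frac\varepsilon2+\frac\rho{2p}<1$.

**(B)** The $\beta_k$ are independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. The finite sets $N_h$ increase to $\mathbb N$ as $h\to0$, and
$$
\sum_k\|\sigma_k\|_{W^{2,\infty}}^2+h^\varepsilon\sum_{k\in N_h}\|\sigma_k\|_{W^{3,\infty}}^2\le C.
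$$

**(I)** The datum $u^0$ is $\mathcal F_0$-measurable, $H^2$-valued and strictly positive, with law $\Lambda$. Almost surely, $\mathcal E_h(\mathcal Iu^0)+\int\mathcal Iu^0\le C_0$ for all $h$, where $\mathcal I$ and $\mathcal E_h$ are defined next.

### The scheme of [10]

Let $U_h$ be the space of continuous, piecewise bilinear functions. Let $\mathcal I^i$ be nodal interpolation in $x_i$, and let $\mathcal I^i_{\rm loc}$ be its interval-by-interval version, which uses one-sided limits. Put $\mathcal I=\mathcal I^1\mathcal I^2$, $i'=3-i$ and $(v,\psi)_h=\int\mathcal I(v\psi)$. Define $\Delta_h:U_h\to U_h$ and the discrete energy by

$$
-(\Delta_hv,\psi)_h=\sum_i\int\mathcal I^{i'}(\partial_iv\,\partial_i\psi)\qquad(\psi\in U_h),
$$
$$
\mathcal E_h(v)=-\tfrac12(\Delta_hv,v)_h+(F(v),1)_h+\tfrac12h^\varepsilon(\Delta_hv,\Delta_hv)_h .
$$

On each mesh interval in direction $i$, the mobility $m_i(v)$ is the harmonic mean of $s^2$ between the two endpoint values of $v$. This mean equals the product of those two values.

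The $U_h$-valued process $\hat u_h$ starts at $\mathcal Iu^0$ and satisfies, for all $\psi\in U_h$,

$$
\begin{aligned}
d(\hat u_h,\psi)_h&=-\sum_i\Big(\int\mathcal I^{i'}\big(m_i(\hat u_h)\,\partial_i\hat\pi_h\,\partial_i\psi\big)\Big)dt
+\sum_{k\in N_h}\Big(\int\mathcal I^{i'}\mathcal I^i_{\rm loc}\big(\partial_i(\hat u_h\,\mathcal I\sigma_k)\,\psi\big)\Big)d\beta_k,\\
\hat\pi_h&=-\Delta_h\hat u_h+\mathcal IF'(\hat u_h)+h^\varepsilon\Delta_h^2\hat u_h ,
\end{aligned}\tag{2}
$$

up to the time
$$
\tau_h=T\wedge\inf\{t:\mathcal E_h(\hat u_h(t))\ge E_h^{\max}\},\qquad E_h^{\max}=\hat Ch^{-\rho/(2+p)},
$$
where $\hat C>0$ is given. After $\tau_h$, the process $\hat u_h$ is constant and $\hat\pi_h=0$. The discrete flux $\mathcal J_h$ has components
$$
\mathcal J_{h,i}=\mathcal I^{i'}\big(\sqrt{m_i(\hat u_h)}\,\partial_i\hat\pi_h\big).
$$

**Theorem.** *Assume (S), (P), (R), (B) and (I). There are a subsequence of $h$ and a stochastic basis $(\tilde\Omega,\tilde{\mathcal F},(\tilde{\mathcal F}_t),\tilde{\mathbb P})$ with complete, right-continuous filtration, which carries*

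- *independent $(\tilde{\mathcal F}_t)$-Brownian motions $\tilde\beta_k$ and an $\tilde{\mathcal F}_0$-measurable $\tilde u^0$ with law $\Lambda$,*
- *random variables $(\tilde u_h,\tilde{\mathcal J}_h)$ with the same law as $(\hat u_h,\mathcal J_h)$,*
- *a continuous, adapted, $L^2$-valued process $u\ge0$,*

*such that (a)–(d) hold almost surely and (e) holds.*

**(a)** *$\tilde u_h\to u$ in $C([0,T];L^q)\cap L^2(0,T;W^{1,q})$ for every $q<\infty$.*

**(b)** *The pressure $\pi=-\Delta u+F'(u)$ belongs to $L^1(0,T;W^{1,1})$, and $\tilde{\mathcal J}_h\rightharpoonup J:=u\nabla\pi$ in $L^2(Q)$.*

**(c)** *$\min_{\mathbb T}u(t)>0$ for almost every $t$.*

**(d)** *For all $t\in[0,T]$ and all $\phi\in H^1$,*
$$
\langle u(t),\phi\rangle=\langle\tilde u^0,\phi\rangle-\int_0^t\langle u^2\nabla\pi,\nabla\phi\rangle\,ds-\sum_k\int_0^t\langle u\sigma_k,\partial_i\phi\rangle\,d\tilde\beta_k .
$$

**(e)** *For some $\theta>0$,*
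$$
\tilde{\mathbb E}\exp\Big(\theta\sup_{t\le T}\big(\mathcal E(u)+\|u\|_{H^1}^2\big)+\theta\int_0^T\big(\|J\|^2+\|u\|_{H^2}^2\big)dt\Big)<\infty .
$$
*For every $\gamma<\frac12$, the norm of $u$ in $C^\gamma([0,T];(H^1)')$ has finite moments of all orders.*

This contains [10, Theorem 3.5]. There the flux is identified on $\{u>0\}$, and the test functions lie in $W^{1,q}$ with $q>2$. In place of (e), that theorem gives all polynomial moments of the supremum, the first moment of the time integral, and moments of order less than $8/5$ of the $C^{1/4}$ norm.

## 3. The scheme as a difference equation

### Step functions

For a function $v$ on $\mathbb T$ and a direction $i$, which will be clear from the context, put
$$
v^\pm=v(\cdot\pm\tfrac12h_ie_i),\qquad \delta_iv=\frac{v^+-v^-}{h_i},\qquad \mu_iv=\frac{v^++v^-}2,\qquad A_iv=\int_{-1/2}^{1/2}v(\cdot+sh_ie_i)\,ds .
$$
These operators commute. Each $\delta_i$ is skew-adjoint. Each $A_i$ is self-adjoint and a contraction on every $L^q$, and $\partial_iA_i=\delta_i$. Write
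$$
\nabla_h=(\delta_1,\delta_2),\qquad \Delta_h=\delta_1^2+\delta_2^2,\qquad \|v\|_{H_h^m}^2=\sum_{j=0}^m\|\nabla_h^jv\|^2 .
$$
Summation by parts gives $\|\nabla_h^2v\|=\|\Delta_hv\|$ and $\|\nabla_h^3v\|=\|\nabla_h\Delta_hv\|$.

Let $V_h$ be the space of functions that are constant on the $h_1\times h_2$ cells *centred at the nodes*. For $v\in V_h$, the element of $U_h$ with the same nodal values is $\hat v=A_1A_2v$. For $2\le q\le\infty$,
$$
c\|v\|_q\le\|\hat v\|_q\le\|v\|_q,\qquad \|\partial_i\hat v\|_q\le\|\delta_iv\|_q,\qquad \|\hat v-v\|+\|v^\pm-v\|\le Ch\|\nabla_hv\| . \tag{3}
$$
The lower bound is the equivalence of norms for bilinear functions on a reference square. The second estimate follows from $\partial_i\hat v=A_{i'}\delta_iv$. The third follows from $|v(\cdot+sh_ie_i)-v|\le h_i|\delta_iv|$ for $|s|\le\frac12$.

By translation invariance, (3) also holds for step functions on shifted grids, such as $\delta_iv$. The Gagliardo–Nirenberg inequality for $\hat v$ gives the first estimate below. Applying it to $v$ and $\delta_iv$, and using $W^{1,q}\subset L^\infty$, gives the second. For $2<q<\infty$,
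$$
\|v\|_q\le C_q\|v\|^{2/q}\|v\|_{H_h^1}^{1-2/q},\qquad
\|v\|_\infty+\|\hat v\|_{W^{1,q}}\le C_q\|v\|_{H_h^1}^{2/q}\|v\|_{H_h^2}^{1-2/q}. \tag{4}
$$

### The equation

Let $g_k\in V_h$ have the nodal values of $\sigma_k$. Difference quotients are averages of derivatives, so $\|\nabla_h^mg_k\|_\infty\le C\|\sigma_k\|_{W^{m,\infty}}$. For positive $u\in V_h$, define
$$
\pi=-\Delta_hu+F'(u)+h^\varepsilon\Delta_h^2u,\qquad a_i=\sqrt{u^+u^-},\qquad J_i=a_i\delta_i\pi,
$$
$$
b_k=\tfrac12(u^+g_k^-+u^-g_k^+),\qquad Z_k=\delta_ib_k=g_k\,\mu_i\delta_iu+u\,\mu_i\delta_ig_k . \tag{5}
$$
The last identity is checked by expanding both sides.

Integrating a nodal interpolant amounts to applying the trapezoidal rule. Thus, for $v,\psi\in V_h$,
$$
(\hat v,\hat\psi)_h=\langle v,\psi\rangle,\qquad
\int\mathcal I^{i'}\big(m_i(\hat u)\,\partial_i\hat v\,\partial_i\hat\psi\big)=\langle a_i^2\delta_iv,\delta_i\psi\rangle .
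$$
The second identity also holds without the weights $m_i$ and $a_i^2$, so the two meanings of $\Delta_h$ agree.

In the noise term of (2), the trapezoidal rule assigns to each node the mean of the two one-sided derivatives of $\hat u\hat g_k$. By the product rule, this mean is $Z_k$. Hence (2) says exactly that the step function $u_h$ with the nodal values of $\hat u_h$ satisfies
$$
du_h=\sum_i\delta_i(a_iJ_i)\,dt+\sum_{k\in N_h}\delta_ib_k\,d\beta_k\qquad\text{on }[0,\tau_h], \tag{6}
$$
with all coefficients evaluated at $u_h$. Moreover,
$$
\mathcal J_{h,i}=1_{[0,\tau_h]}\,A_{i'}J_i(u_h).
$$

Put
$$
R(u)=1+\mathcal E_h(\hat u)=1+\tfrac12\|\nabla_hu\|^2+\int F(u)+\tfrac12h^\varepsilon\|\Delta_hu\|^2 .
$$
The $L^2$-gradient of $R$ on $V_h$ is $\pi$.

The coefficients of (6) are locally Lipschitz on the positive cone of $V_h$, and (6) conserves $\int u_h$. By (P), the sublevel sets of $R$ in
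$$
V_h^+=\Big\{u\in V_h:\ u>0,\ \int u\le C_0\Big\}
$$
are compact. So (6) has a unique solution up to $\tau_h$, and it stays in $V_h^+$.

## 4. The energy estimate

For $u\in V_h^+$, put $w=u^{-p/2}$. By (P), (3) and Poincaré's inequality for $\hat u$,
$$
\|u\|_{H_h^1}^2+h^\varepsilon\|u\|_{H_h^2}^2+\|w\|^2\le CR. \tag{7}
$$
Let $D$ be the same expression with one more difference:
$$
D(u)=\|u\|_{H_h^2}^2+h^\varepsilon\|u\|_{H_h^3}^2+\|w\|_{H_h^1}^2 .
$$

**Lemma 1 (the dissipation controls $D$).** *For every $\eta>0$ there is $C_\eta$ such that $D\le\eta\|J\|^2+C_\eta R$ on $V_h^+$.*

*Proof.* Let $[f]_i$ be the mean of $f(s)$ over the interval with endpoints $u^-$ and $u^+$, or its value there if they coincide. Then $\delta_iF'(u)=[F'']_i\,\delta_iu$ and $a_i^{-2}=[s^{-2}]_i$. Young's inequality gives
$$
\delta_iu\,\delta_i\pi\le\eta J_i^2+\frac1{4\eta}[s^{-2}]_i\,|\delta_iu|^2 .
$$
Integrate, sum over $i$, and insert the definition of $\pi$:
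$$
\|\Delta_hu\|^2+h^\varepsilon\|\nabla_h\Delta_hu\|^2+\sum_i\int\Big[F''(s)-\frac{s^{-2}}{4\eta}\Big]_i|\delta_iu|^2\le\eta\|J\|^2 .
$$
By (P), $F''(s)-s^{-2}/(4\eta)\ge\frac c2s^{-p-2}-C_\eta$, with $c$ independent of $\eta$. By Jensen's inequality,
$$
|\delta_iw|^2=\tfrac{p^2}4[s^{-p/2-1}]_i^2\,|\delta_iu|^2\le\tfrac{p^2}4[s^{-p-2}]_i\,|\delta_iu|^2 .
$$
Together with (7), these give $D\le C\eta\|J\|^2+C_\eta R$, with $C$ independent of $\eta$. Rename $\eta$. ∎

**Lemma 2 (the noise).** *Let $h$ be sufficiently small, and let $u\in V_h^+$ satisfy $\mathcal E_h(\hat u)\le E_h^{\max}$. Then, with sums over $k\in N_h$,*
$$
\sum_k\|Z_k\|^2\le CR,\qquad \sum_kR''(u)[Z_k,Z_k]\le CD,\qquad \sum_k\langle\pi,Z_k\rangle^2\le C\|J\|^2 .
$$

*Proof.* Step functions satisfy $\|v\|_\infty\le Ch^{-2/q}\|v\|_q$. Apply this to $1/u$ with exponent $p$, and to $\delta_iu$ with exponent $q$. By (4) and (7),
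$$
\|1/u\|_\infty\cdot h_i\|\delta_iu\|_\infty
\le C_q\,h^{-\frac2p}R^{\frac1p}\cdot h^{1-\frac2q-\frac\varepsilon2}R^{\frac12}
\le C_q\,h^{1-\frac2p-\frac\varepsilon2-\frac\rho{2p}-\frac2q}.
$$
By (R), the exponent is positive for large $q$. Hence, for small $h$, *the values of $u$ in neighbouring cells differ by at most a factor $2$.*

It follows that $|b_k|\le2\|\sigma_k\|_\infty a_i$, and so
$$
|\langle\pi,Z_k\rangle|=|\langle\delta_i\pi,b_k\rangle|\le C\|\sigma_k\|_\infty\|J\| .
$$
This proves the third estimate.

Next apply the product rule $\delta_j(fg)=\delta_jf\,\mu_jg+\mu_jf\,\delta_jg$ to $b_k$, once, twice and three times:
$$
\begin{aligned}
\|Z_k\|&\le C\|\sigma_k\|_{W^{1,\infty}}\|u\|_{H_h^1},\\
\|\nabla_hZ_k\|&\le C\|\sigma_k\|_{W^{2,\infty}}\|u\|_{H_h^2},\\
\|\Delta_hZ_k\|&\le C\|\sigma_k\|_{W^{2,\infty}}\|u\|_{H_h^3}+C\|\sigma_k\|_{W^{3,\infty}}\|u\| .
\end{aligned}
$$
The first line proves the first estimate.

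Finally, the neighbour bound and the mean value theorem give $u^{-p/2-1}|(\delta_iu)^\pm|\le C|(\delta_iw)^\pm|$. By (5),
$$
\|u^{-p/2-1}Z_k\|\le C\|\sigma_k\|_{W^{1,\infty}}\|w\|_{H_h^1}.
$$
Since
$$
R''(u)[Z,Z]=\|\nabla_hZ\|^2+h^\varepsilon\|\Delta_hZ\|^2+\int F''(u)Z^2,
$$
the second estimate follows from these four bounds, (P) and (B). ∎

From now on, $h$ is so small that Lemma 2 applies and $E_h^{\max}>C_0$. Define
$$
K_h=\sup_{t\le T}R(u_h)+\int_0^{\tau_h}\|J(u_h)\|^2dt .
$$
By Lemma 1, $\int_0^{\tau_h}D(u_h)\,dt\le CK_h$.

**Proposition 3.** *There is $\theta>0$ with $\sup_h\mathbb Ee^{\theta K_h}<\infty$. In particular, $\mathbb P(\tau_h<T)\le\mathbb P(K_h\ge E_h^{\max})\to0$.*

*Proof.* On $[0,\tau_h]$, Itô's formula gives
$$
dR+\|J\|^2dt=\tfrac12\sum_kR''(u_h)[Z_k,Z_k]\,dt+dM,\qquad dM=\sum_k\langle\pi,Z_k\rangle\,d\beta_k .
$$
By Lemma 2, and Lemma 1 with small $\eta$, there is a constant $L>0$ such that
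$$
dR+\tfrac12\|J\|^2dt\le LR\,dt+dM,\qquad d[M]\le L\|J\|^2dt,
$$
where $[M]$ is the quadratic variation. Put $Y_t=\int_0^{t\wedge\tau_h}e^{-Ls}dM$. For $t\le\tau_h$ we have $[Y]_t\le L\int_0^te^{-Ls}\|J\|^2ds$, and therefore
$$
e^{-Lt}R(u_h(t))+\frac14\int_0^te^{-Ls}\|J\|^2ds\le1+C_0+\xi,\qquad \xi:=\sup_t\Big(Y_t-\frac{[Y]_t}{4L}\Big).
$$
Thus $K_h\le5e^{LT}(1+C_0+\xi)$.

For $\lambda=1/(2L)$, the process $\exp(\lambda Y-\frac12\lambda^2[Y])$ is a nonnegative supermartingale starting at $1$. The maximal inequality gives $\mathbb P(\xi\ge r)\le e^{-\lambda r}$, and the claim follows. ∎

## 5. A deterministic convergence lemma

**Lemma 4.** *Let $u_h\in C([0,T];V_h^+)$ be any sequence of paths, and write $\pi_h,a_{h,i},J_h$ for the associated quantities. Suppose that*
$$
\hat u_h\to u\ \text{ in }C([0,T];L^2),\qquad \sup_tR(u_h)+\int_0^T\|J_h\|^2dt\to K<\infty .
$$
*Then:*

1. *$u_h$, $u_h^\pm$ and $a_{h,i}$ converge to $u$ in $C([0,T];L^2)$. Also $\hat u_h\to u$ in $C([0,T];L^q)\cap L^2(0,T;W^{1,q})$ for all $q<\infty$.*
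2. *$\pi=-\Delta u+F'(u)$ belongs to $L^1(0,T;W^{1,1})$. Both $J_{h,i}$ and $A_{i'}J_{h,i}$ converge weakly in $L^2(Q)$ to $J_i:=u\,\partial_i\pi$.*
3. *$\min u(t)>0$ for almost every $t$, and*
$$
\sup_t\big(\mathcal E(u)+\|u\|_{H^1}^2\big)+\int_0^T\big(\|J\|^2+\|u\|_{H^2}^2\big)dt\le CK. \tag{8}
$$

*Proof.* By Lemma 1, $\limsup_h\int_0^TD(u_h)\,dt\le CK$.

*Bounds and positivity.* By (3), $u_h$ and $u_h^\pm$ converge to $u$ in $C([0,T];L^2)$. So does $a_{h,i}$, which lies between $u_h^-$ and $u_h^+$.

Moving differences onto smooth test functions shows that $\nabla_h^ju_h\to\nabla^ju$ in distributions for every $j$, both on $Q$ and at each fixed time. Weak lower semicontinuity and Fatou's lemma give (8), apart from the term with $J$. Fatou's lemma applies because $F:\mathbb R\to[0,\infty]$ is continuous.

For almost every $t$ we have $0\le u(t)\in H^2\subset C^{2/p}$. A zero at $x_0$ would force $u(t,x)^{-p}\ge c_t|x-x_0|^{-2}$ with $c_t>0$. This is not integrable, which contradicts $\mathcal E(u(t))<\infty$.

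*Strong convergence.* Since $\Delta_hu_h\rightharpoonup\Delta u$ in $L^2(Q)$,
$$
\int_Q|\nabla\hat u_h|^2\le\int_Q|\nabla_hu_h|^2=-\int_Qu_h\Delta_hu_h\longrightarrow-\int_Qu\Delta u=\int_Q|\nabla u|^2 .
$$
Hence the weak convergence $\nabla\hat u_h\rightharpoonup\nabla u$ in $L^2(Q)$ is strong. By (4), $\hat u_h$ is bounded in $C([0,T];L^q)\cap L^2(0,T;W^{1,q})$ for every $q<\infty$. Interpolation between Lebesgue spaces completes the proof of assertion 1.

*The flux.* Apply the first inequality of (4) to $w_h=u_h^{-p/2}$, with $q=4$:
$$
\int_Qu_h^{-2p}\le C\sup_t\|w_h\|^2\int_0^T\|w_h\|_{H_h^1}^2dt .
$$
The right side is bounded in $h$. So $F'(u_h)$ is bounded in $L^{2p/(p+1)}(Q)$, and $1/a_{h,i}$ is bounded in $L^{2p}(Q)$. Both converge in measure, because $u>0$ almost everywhere. Since $2p/(p+1)>1$ and $2p>2$, Vitali's theorem gives
$$
F'(u_h)\to F'(u)\ \text{ in }L^1(Q),\qquad 1/a_{h,i}\to1/u\ \text{ in }L^2(Q).
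$$
Also $h^\varepsilon\Delta_h^2u_h\to0$ in distributions. Hence $\pi_h\to\pi$ in distributions, and $\pi\in L^1(Q)$.

Let $J$ be any weak limit point of $J_h$ in $L^2(Q)$. Passing to the limit in
$$
\delta_i\pi_h=J_{h,i}/a_{h,i}
$$
gives $\partial_i\pi=J_i/u\in L^1(Q)$. Thus $J=u\nabla\pi$, the whole sequence converges weakly, and $\int_Q|J|^2\le K$. Finally, $A_{i'}$ is self-adjoint and tends strongly to the identity on $L^2(Q)$, so $A_{i'}J_{h,i}$ has the same weak limit. ∎

## 6. Proof of the theorem

We use Kolmogorov's criterion in the following form. Let $r\ge1$ and $b>0$, and let a continuous Banach-space-valued process satisfy $\mathbb E\|X_t-X_s\|^r\le B|t-s|^{1+b}$ on $[0,T]$. Then, for $\gamma<b/r$, the $r$-th moment of its $C^\gamma$ seminorm is at most $C(r,b,\gamma,T)B$.

### Step 1. Tightness

Let $0<\gamma<\frac12$ and $s\le t\le\tau_h$. Use (4) with $q=1/\gamma$, and then Hölder's inequality in time:
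$$
\begin{aligned}
\int_s^t\|u_h\|_\infty\|J(u_h)\|
&\le C_\gamma(t-s)^\gamma\sup_{[0,T]}\|u_h\|_{H_h^1}^{2\gamma}\Big(\int_s^t\|u_h\|_{H_h^2}^2\Big)^{\frac12-\gamma}\Big(\int_s^t\|J(u_h)\|^2\Big)^{\frac12}\\
&\le C_\gamma K_h(t-s)^\gamma .
\end{aligned}\tag{9}
$$

Put $G_t=\sum_{k\in N_h}\int_0^{t\wedge\tau_h}Z_k\,d\beta_k$. For $s\le t\le T$, integrate (6) from $s\wedge\tau_h$ to $t\wedge\tau_h$, and take the inner product with $u_h(t)-u_h(s)$. Summation by parts, the bound $a_i\le\|u_h\|_\infty$, (9) with $\gamma=\frac14$, and Young's inequality give
$$
\|u_h(t)-u_h(s)\|^2\le CK_h^{3/2}(t-s)^{1/4}+\|G_t-G_s\|^2 .
$$
By BDG and Lemma 2, $\mathbb E\|G_t-G_s\|^{16}\le C(t-s)^8\,\mathbb EK_h^8$. Proposition 3 and (3) now yield
$$
\mathbb E\|\hat u_h(t)-\hat u_h(s)\|^{16}\le C(t-s)^2 .
$$
By Kolmogorov's criterion, $\hat u_h$ is bounded in probability in $C^{1/20}([0,T];L^2)$. Also $\sup_t\|\hat u_h\|_{H^1}^2\le CK_h$. By the theorems of Rellich and Arzelà–Ascoli, the laws of $\hat u_h$ are tight on $C([0,T];L^2)$.

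### Step 2. The limit

The laws of $(\hat u_h,K_h,u^0,\beta)$ are therefore tight on the Polish space
$$
C([0,T];L^2)\times\mathbb R\times H^2\times C([0,\infty))^{\mathbb N}.
$$
The theorems of Prokhorov and Skorokhod give, along a subsequence, copies such that
$$
(\tilde u_h,\tilde K_h,\tilde u_h^0,\tilde\beta^h)\to(u,K,\tilde u^0,\tilde\beta)\qquad\text{almost surely}.
$$
The objects $u_h,\tau_h,K_h,\mathcal J_h$ are Borel functions of the path $\hat u_h$. Define $u_h$, $\tau_h$ and $\tilde{\mathcal J}_h$ on the new space as the same functions of $\tilde u_h$. By equality of laws, $\tilde K_h$ is given by the same formula as $K_h$, and $\tilde u_h(0)=\mathcal I\tilde u_h^0$. Since $H^2\subset C(\mathbb T)$, it follows that $u(0)=\tilde u^0$.

Almost surely, the convergent sequence $\tilde K_h$ is bounded, so $\tau_h=T$ for all small $h$. Thus Lemma 4 applies to almost every path, and proves **(a)**, **(b)** and **(c)**. Fatou's lemma and Proposition 3 give $\tilde{\mathbb E}e^{\theta K}<\infty$. With (8), this proves the exponential bound in **(e)**, for a smaller $\theta$.

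Let $(\tilde{\mathcal F}_t)$ be the usual augmentation of the filtration generated by $\tilde u^0$, $u$ and $\tilde\beta$. On the original space, $\beta(t+\cdot)-\beta(t)$ is independent of $(u^0,\hat u_h(\cdot\wedge t),\beta(\cdot\wedge t))$. Independence is preserved under convergence in law. Hence the $\tilde\beta_k$ are independent Brownian motions for the generated filtration. By continuity of their paths, the same holds for $(\tilde{\mathcal F}_t)$.

### Step 3. The equation

Fix $\phi\in C^\infty(\mathbb T)$ and $t\le T$. On either probability space, set
$$
X_h=\langle u_h(t)-u_h(0),\phi\rangle+\sum_i\int_0^{t\wedge\tau_h}\langle (a_iJ_i)(u_h),\delta_i\phi\rangle\,ds,\qquad
f_{h,k}=-1_{\{k\in N_h\}}\langle b_k(u_h),\delta_i\phi\rangle .
$$
The mass bound gives $|f_{h,k}|\le C_0\|\nabla\phi\|_\infty\|\sigma_k\|_\infty$. This bound is deterministic and square-summable in $k$.

On the new space, Lemma 4 shows that almost surely
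$$
X_h\to X:=\langle u(t)-\tilde u^0,\phi\rangle+\int_0^t\langle uJ,\nabla\phi\rangle\,ds,\qquad
f_{h,k}\to f_k:=-\langle u\sigma_k,\partial_i\phi\rangle,
$$
the latter uniformly in time for each $k$.

For a sequence $f=(f_k)$ of continuous paths, put
$$
(\Pi_nf)_k(s)=1_{\{k\le n\}}f_k(\lfloor ns\rfloor/n),\qquad S_n(f,\beta)=\sum_k\int_0^t(\Pi_nf)_k\,d\beta_k .
$$
The second expression is a finite Riemann sum, so it is a continuous function of the paths.

On the original space, (6) says that $X_h=\sum_k\int_0^{t\wedge\tau_h}f_{h,k}\,d\beta_k$. By Itô's isometry,
$$
\mathbb E\big[1\wedge|X_h-S_n(f_h,\beta)|^2\big]\le\mathbb P(\tau_h<T)+\mathbb E\int_0^t|f_h-\Pi_nf_h|_{\ell^2}^2\,ds .
$$
This inequality involves only the law of $(\hat u_h,\beta)$, so it also holds for the copies. Letting $h\to0$, dominated convergence gives
$$
\tilde{\mathbb E}\big[1\wedge|X-S_n(f,\tilde\beta)|^2\big]\le\tilde{\mathbb E}\int_0^t|f-\Pi_nf|_{\ell^2}^2\,ds .
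$$
As $n\to\infty$, the right side tends to $0$. By Itô's isometry, $S_n(f,\tilde\beta)$ then converges to $\sum_k\int_0^tf_k\,d\tilde\beta_k$ in $L^2(\tilde\Omega)$. Hence $X=\sum_k\int_0^tf_k\,d\tilde\beta_k$ almost surely. This is the identity in (d) for the fixed pair $(t,\phi)$.

### Step 4. Time regularity and general test functions

Consider the $L^2(\mathbb T;\mathbb R^2)$-valued process
$$
\Phi(t)=\int_0^tuJ\,ds+\sum_k\int_0^tu\,\sigma_ke_i\,d\tilde\beta_k .
$$
Let $0<\gamma<\frac12$. By (8), the computation (9) applies to $u$, with ordinary Sobolev norms. So the first term has $C^\gamma([0,T];L^2)$ norm at most $C_\gamma K$.

By BDG, the increments of the second term have $r$-th moments at most $C_r|t-s|^{r/2}\,\tilde{\mathbb E}K^{r/2}$, for every $r\ge2$. Kolmogorov's criterion then shows that $\|\Phi\|_{C^\gamma([0,T];L^2)}$ has moments of all orders.

Apply Step 3 to rational $t$ and to a countable set of smooth $\phi$ that is dense in $H^1$. By continuity, almost surely,
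$$
u(t)=\tilde u^0+\operatorname{div}\Phi(t)\quad\text{in }(H^1)'\quad\text{for all }t\in[0,T].
$$
This proves **(d)** and the remaining assertion of **(e)**. ∎
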